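\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\dO}{d_{\Omega}}
\newcommand{\ph}{\varphi}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Cone}{\mathcal{C}^1}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\la}{\underline{\alpha}}
\DeclareMathOperator{\vol}{vol}

\title{Lyapunov exponents of a Hilbert geometry, read in the cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crampon proved that the Lyapunov exponents of a geodesic ray in a Hilbert geometry are determined by the shape of the boundary at its endpoint. We give a short proof, starting from the definitions and carried out in the cone over the convex set. There, parallel transport is the identity, and the Hilbert norm is comparable to a norm whose unit ball is a symmetrized slice of the convex set.\\
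The same estimate characterizes forward regular orbits and gives the rate at which asymptotic rays approach each other in any Hilbert geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to prove the main theorem of \cite{Cra14} with linear algebra and little else. Statement numbers for that paper refer to its arXiv version of May 2011, the only one we have compared with.

\subsection{Context}

Let $\Om\subset\RP^n$, $n\geqslant2$, be open, convex and \emph{proper}, that is, bounded in some affine chart. The Hilbert distance $\dO(x,y)$ is half the absolute value of the logarithm of the cross-ratio of $x$, $y$ and the two points where their line leaves $\Om$. It comes from a Finsler norm $F$, and lines are geodesics. Moving along lines at unit speed defines the geodesic flow $\ph^t$ on the bundle $\pi:H\Om\to\Om$ of tangent directions.

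If $\Om$ is an ellipsoid, two suitably parametrized rays ending at the same point $x^+\in\bd$ approach each other like $e^{-t}$. In general the rate depends on $x^+$ and on the plane containing the rays. The following is known.

\begin{itemize}
\item \cite{Ben04} On a compact quotient of a strictly convex set, the geodesic flow is Anosov and the boundary has H\"older derivative.
\item \cite{Cra09} In that setting, the Lyapunov exponents of a regular orbit describe the shape of $\bd$ at its endpoint.
\item \cite{Cra14} No group and no regularity of the orbit are needed. If $\bd$ leaves its tangent hyperplane at $x^+$ like $r^{\alpha}$ in some direction, the parallel transport has exponent $2/\alpha-1$ in that direction. The same holds for upper and lower exponents.
\end{itemize}

The last result is used in \cite{FHM23} to study the boundary of divisible convex sets. A related formula, in terms of singular values of automorphisms tracking the ray, is given in \cite{IW24}.

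\subsection{What is proved here}

The main result of \cite{Cra14} is its theorem 4.9, which is theorem \ref{main} below. The original proof, the only one we know, works in affine charts. It treats the Hilbert flow as a time change of the Euclidean one and computes the effect of this change on the parallel transport. It then relates $F$ to the graph of $\bd$ through a harmonic mean of inverse functions, which must be perturbed to deal with a general chart.

None of these steps is needed in the cone $C\subset\R^{n+1}$ over $\Om$. We use three observations.

\begin{itemize}
\item A geodesic is a curve $e^{-t}a+e^tb$ with $a,b\in\partial C$. The flow is linear in $(a,b)$, and constant vectors are parallel (proposition \ref{parallel}).
\item On the vectors that matter, $F$ is within a factor $2$ of the norm defined by the order of $C$. This norm is monotone in the base point, so all rays to $x^+$ can be compared with a single one, and all charts are handled at once (proposition \ref{compare}).
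\item Along that ray, the unit balls of the order norm are the sublevel sets of the symmetrized graph function of $\bd$ (equation \eqref{slice}).
\end{itemize}

The other two principal statements of \cite{Cra14} follow from the same estimate. Its corollary 5.4, on distances in an arbitrary Hilbert geometry, is contained in theorem \ref{distance}. Its theorem 4.14, on forward regular points, is theorem \ref{regular}. For the latter, the volume condition printed in \cite{Cra14} has to be amended, as explained in section \ref{amend}. No lemma of \cite{Cra09} or \cite{Cra14} is used.

The tools themselves are not new. The description of $\dO$ by an order goes back to Birkhoff \cite{Bir57}, and its infinitesimal form is in Nussbaum \cite{Nus94}; see the survey \cite{LN13}. Our description of horospheres is a homogeneous version of the algebraic horospheres of Cooper, Long and Tillmann \cite{CLT15}. The parametrization by pairs $(a,b)$ imitates the hyperboloid model, and similar linear flows are standard for Anosov representations \cite{Sam14}.

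\subsection{Contents}

Section 2 lifts the metric, the flow and the parallel transport to the cone. Section 3 defines the exponents and proves the basic estimate. The main theorem and the characterization of regular points are in section 4, and distances between rays in section 5. Section 6 is not needed for the proofs. It gives examples concerning the volume condition, and shows that this condition cannot be dropped, a point left open in \cite[remark 4.15]{Cra14}.

\medskip
\begin{center}
\emph{In sections \ref{horo}, \ref{transport}, \ref{exponents}, \ref{secmain} and \ref{secregular}, $\Om$ is strictly convex with $\Cone$ boundary.\\ Elsewhere it may be any proper open convex set.}
\end{center}

\section{The geodesic flow in the cone}

\subsection{Order and distance}

Let $C\subset\R^{n+1}$ be one of the two open convex cones over $\Om$, and write $y\leqslant y'$ when $y'-y\in\overline C$. For $y\in C$, the \emph{order norm} at $y$ is
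\[
|z|_y=\min\{\lambda\geqslant0:\ -\lambda y\leqslant z\leqslant\lambda y\},\qquad z\in\R^{n+1}.
\]
By its definition, it is monotone:
\begin{equation}\label{monotone}
y\leqslant\lambda y'\quad\Longrightarrow\quad |z|_{y'}\leqslant\lambda|z|_y .
\end{equation}
We denote by $(y;z)\in T_{[y]}\Om$ the velocity of $r\mapsto[y+rz]$ at $r=0$. Thus $(\lambda y;z)=\lambda^{-1}(y;z)$.

\begin{lemma}\label{order}
Let $y,y'\in C$ and $z\notin C\cup-C$. Then
\[
2\dO([y],[y'])=\log\min\{\lambda\mu:\ y'\leqslant\lambda y,\ y\leqslant\mu y'\},\qquad
\tfrac12|z|_y\leqslant F(y;z)\leqslant|z|_y .
\]
\end{lemma}

\begin{proof}
Work in a plane containing $y$ and $y'$, or $y$ and $z$, with coordinates in which $C$ is the positive quadrant. The cross-ratio gives $2\dO([y],[y'])=|\log(y_1'/y_1)-\log(y_2'/y_2)|$, which is the first formula. By differentiation, $2F(y;z)=|z_1/y_1-z_2/y_2|$. This equals $|z_1|/y_1+|z_2|/y_2$ because $z_1z_2\leqslant0$, whereas $|z|_y=\max_i|z_i|/y_i$.
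\end{proof}

\subsection{The radial flow}\label{radial}

Fix for the whole note a point $x^+=[b]\in\bd$, with $b\in\partial C$. Fix also a supporting hyperplane at $x^+$, given by a linear form $\ell$ which is positive on $C$ and vanishes at $b$.

Each $x\in\Om$ has a unique lift of the form $\hat x=b+a\in C$ with $a\in\partial C$; the point $[a]$ is the other end of the line $(xx^+)$. The vectors $a$ and $b$ generate the quadrant above this line, so
\[
\gamma(t)=e^{-t}a+e^tb
\]
projects to the unit speed geodesic from $x$ to $x^+$. Let
\[
h_s(y)=(1-s)b+sy
\]
be the homothety of centre $b$ and ratio $s$. Then $\gamma(t)=e^th_s(\hat x)$ for $s=e^{-2t}$. Hence the \emph{radial flow} $\ph^t_{x^+}$, which moves every point towards $x^+$ at unit speed, lifts to $h_s$. From now on, $s$ and $t$ are related by $s=e^{-2t}$ whenever they appear together.

\subsection{Horospheres}\label{horo}

Two points lie on the same horosphere about $x^+$ when the distance between their images under $\ph_{x^+}^t$ tends to $0$. For $\hat x=b+a$, put
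\[
W=T_a\partial C\cap\ker\ell .
\]
The hyperplane $T_a\partial C$ contains $a$ and misses $a+b\in C$, and $\ell(a)>0$. So $\R^{n+1}=\R a\oplus\R b\oplus W$.

\begin{lemma}\label{horosphere}
The horospheres about $x^+$ are the level sets of $x\mapsto\ell(\hat x)$. The one through $x$, denoted by $\Ho$, has tangent space $T_x\Ho=\{(\hat x;z):z\in W\}$.
\end{lemma}

\begin{proof}
Let $\hat x'=b+a'$ with $\ell(a')=\ell(a)$, and let $\lambda>1$. The vector
\begin{equation}\label{difference}
\lambda h_s(\hat x)-h_s(\hat x')=(\lambda-1)b+s(\lambda a-a')
\end{equation}
is in $C$ for small $s$, because $\ker\ell$ is tangent to $\partial C$ at $b$ and $\ell(\lambda a-a')>0$. The same holds with $x$ and $x'$ exchanged, so $x'\in\Ho$ by lemma \ref{order}. A line ending at $x^+$ meets the level set once and, by the triangle inequality, meets $\Ho$ at most once. Thus $\Ho=\{[b+a']:a'\in\partial C,\ \ell(a')=\ell(a)\}$, which also gives its tangent space.
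\end{proof}

\subsection{Parallel transport}\label{transport}

We recall Foulon's definitions \cite{Fou86}, in the form used in \cite{Cra14}. The flow $\ph^t$ is $\Cone$, since the endpoints of a line are $\Cone$ functions of that line. Let $X$ be its generator. For a vector field $Z$ along an orbit, the bracket with $X$ is the Lie derivative $[X,Z](w)=\frac{d}{dt}\big|_{t=0}d\ph^{-t}Z(\ph^tw)$. For \emph{vertical} fields $Y$, those with $d\pi Y=0$, one sets
\begin{gather*}
v_X(X)=v_X(Y)=0,\qquad v_X([X,Y])=-Y,\\
D^XY=-\tfrac12v_X([X,[X,Y]]),\qquad H_XY=D^XY-[X,Y].
\end{gather*}
The derivation $D^X$ is extended to $TH\Om$ by $D^XX=0$ and $D^XH_X=H_XD^X$. A field is \emph{parallel} if $D^X$ kills it, and parallel fields define the parallel transport $T^t$. To obtain the transport $T^t_{x^+}$ on $\Om$, one lifts a vector by the map $x\mapsto(x,[xx^+])\in H\Om$, applies $T^t$, and projects by $d\pi$. Finally, the norm on $TH\Om$ is
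\[
\|cX+H_XY+Y'\|^2=c^2+\tfrac12\big(F(d\pi H_XY)^2+F(d\pi H_XY')^2\big).
\]

For $a',b'\in\partial C$ with $a'+b'\in C$, let $\Pi(a',b')\in H\Om$ be the point $[a'+b']$ with the direction of $[b']$. The map $\Pi$ is $\Cone$ and, by section \ref{radial},
\begin{equation}\label{linear}
\ph^t\Pi(a',b')=\Pi(e^{-t}a',e^tb').
\end{equation}
Let $w=\Pi(a,b)$. Since $W$ is tangent to $\partial C$ along both rays $\R_+^*a$ and $\R_+^*b$, we can define, for $z,z'\in W$, a field along the orbit of $w$ by
\[
Z_{z,z'}(\ph^tw)=d_{(e^{-t}a,\,e^tb)}\Pi\,(z,z').
\]
Differentiating \eqref{linear} and $\pi\Pi(a',b')=[a'+b']$ gives
\begin{equation}\label{frame}
d\ph^tZ_{z,z'}=Z_{e^{-t}z,\,e^tz'},\qquad d\pi Z_{z,z'}(\ph^tw)=(\gamma(t);z+z').
\end{equation}

\begin{prop}\label{parallel}
The fields $Z_{z,z'}$ are parallel, $H_XZ_{-z,z}=Z_{z,z}$, and
\[
T^t_{x^+}(\hat x;z)=(\gamma(t);z),\qquad z\in W.
\]
\end{prop}

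\begin{proof}
By \eqref{frame}, $[X,Z_{z,z'}]=Z_{z,-z'}$, and the field $Y=Z_{-z,z}$ is vertical. So $[X,Y]=-Z_{z,z}$ and $[X,[X,Y]]=Y$. Hence $D^XY=0$ and $H_XY=Z_{z,z}$, which is therefore parallel too. Every $Z_{z,z'}$ is a sum of fields of these two kinds. The lift of $(\hat x;z)$ is obtained by moving $a$ with $b$ fixed, so it is $Z_{z,0}(w)$. Its transport $Z_{z,0}(\ph^tw)$ projects to $(\gamma(t);z)$.
\end{proof}

\section{Lyapunov exponents}

\subsection{Parallel exponents and regular points}\label{exponents}

\begin{defi}
The \emph{upper and lower parallel Lyapunov exponents} of a nonzero vector $v$ tangent to a horosphere about $x^+$ are
\[
\overline\eta(x^+,v)=\limsup_{t\to+\infty}\frac1t\log F(T^t_{x^+}v),\qquad
\underline\eta(x^+,v)=\liminf_{t\to+\infty}\frac1t\log F(T^t_{x^+}v).
\]
\end{defi}

\begin{defi}
A point $w\in H\Om$ is \emph{forward regular} if there are a splitting $T_wH\Om=\bigoplus_jE_j$ and distinct numbers $\chi_j$ such that, as $t\to+\infty$,
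\[
\frac1t\log\|d\ph^tZ\|\to\chi_j\ \text{ for }Z\in E_j\smallsetminus\{0\},\qquad
\frac1t\log|\det d_w\ph^t|\to\sum_j\chi_j\dim E_j .
\]
\end{defi}

The determinant refers to Busemann volumes, for which all unit balls have the same volume. In other words, for any Lebesgue measure on $T_wH\Om$,
\begin{equation}\label{det}
|\det d_w\ph^t|=\frac{\vol\{Z:\|Z\|\leqslant1\}}{\vol\{Z:\|d\ph^tZ\|\leqslant1\}} .
\end{equation}

\subsection{One family of norms for all rays}

Choose any affine chart containing $x^+$, and realize it as an affine hyperplane $b+V+\R\nu$ of $\R^{n+1}$. Here $V\subset\ker\ell$ is the direction of the supporting hyperplane, and $\nu$ points into $\Om$ and is scaled so that $b+\nu\in C$. If $\bd$ is $\Cone$, then $V=T_{x^+}\bd$, and $\nu$ can be an inward normal for any Euclidean metric of the chart. Let $p:\ker\ell=V\oplus\R b\to V$ be the projection, and set
\[
N_s(z)=|z|_{b+s\nu},\qquad 0<s\leqslant1 .
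\]
We write $A\asymp B$ when each of $A$, $B$ is at most a constant times the other.

\begin{prop}\label{compare}
There is a constant $\lambda$ such that $N_1\leqslant\lambda N_s$ for $0<s\leqslant1$. Moreover, let $K\subset C$ be compact and let $L$ be a subspace of $\ker\ell$ not containing $b$. Then
\[
F(h_s(y);z)\asymp N_s(pz),
\]
uniformly for $y\in K$, $z\in L$ and $0<s\leqslant1$.
\end{prop}

\begin{proof}
Put $y_0=b+\nu$, so that $b+s\nu=h_s(y_0)$. Choose $\lambda\geqslant1$ such that $b\leqslant\lambda y_0$ and $\lambda^{-1}y_0\leqslant y\leqslant\lambda y_0$ for all $y\in K$. Since $b\geqslant0$, convex combinations with $b$ give
\[
\lambda^{-1}h_s(y_0)\leqslant h_s(y)\leqslant\lambda h_s(y_0),\qquad b\leqslant\lambda h_s(y_0),\qquad h_s(y_0)\leqslant\lambda y_0 .
\]
By \eqref{monotone} and lemma \ref{order}, these inequalities yield, in turn,
\[
F(h_s(y);z)\asymp N_s(z),\qquad N_s(b)\leqslant\lambda,\qquad N_1\leqslant\lambda N_s .
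\]
Write $z=pz+\tau b$. As $p$ is injective on $L$, there is a constant $A$ with $|\tau|\leqslant A\min(N_1(z),N_1(pz))$ on $L$. Therefore
\[
|N_s(z)-N_s(pz)|\leqslant\lambda|\tau|\leqslant\lambda^2A\min(N_s(z),N_s(pz)),
\]
and $N_s(z)\asymp N_s(pz)$.
\end{proof}

\section{Shape of the boundary $\bd$}

\subsection{The graph and its exponents}

Let $U\subset V$ be a closed ball centred at $0$ with $b+\nu+U\subset C$. Near $x^+$, the boundary is the graph of the convex function
\[
f(u)=\min\{s\in[0,1]:\ b+u+s\nu\in\overline C\},\qquad u\in U,
\]
and $f(0)=0$. Put $f^\sharp(u)=\max(f(u),f(-u))$. By definition, $N_s(u)\leqslant1$ means that both vectors $b\pm u+s\nu$ are in $\overline C$. So, for $u\in U$ and $0<s\leqslant1$,
\begin{equation}\label{slice}
N_s(u)\leqslant1\iff f^\sharp(u)\leqslant s .
\end{equation}

\begin{defi}
For $u\in V\smallsetminus\{0\}$, the exponents $\ua(u)$ and $\la(u)$ of $\bd$ at $x^+$ are the upper and lower limits, as $r\to0^+$, of
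\[
\frac{\log\frac12\big(f(ru)+f(-ru)\big)}{\log r}.
\]
If they agree for every $u$, we call them $\alpha(u)$ and say that $\bd$ is \emph{approximately regular} at $x^+$.
\end{defi}

We use the conventions $\log0=-\infty$ and $1/\infty=0$. By convexity, the exponents lie in $[1,+\infty]$. They do not change if $u$ or $\nu$ is rescaled, or if the mean is replaced by $f^\sharp(ru)$, which is within a factor $2$ of it.

\begin{lemma}\label{inverse}
For $u\in V\smallsetminus\{0\}$,
\[
\limsup_{s\to0}\frac{\log N_s(u)}{\log(1/s)}=\frac1{\la(u)},\qquad
\liminf_{s\to0}\frac{\log N_s(u)}{\log(1/s)}=\frac1{\ua(u)} .
\]
\end{lemma}

\begin{proof}
Both limits are nonnegative, since $N_1\leqslant\lambda N_s$. Fix $\beta\in(0,+\infty)$. For small $r$, equation \eqref{slice} applied to $ru$ and $s=r^\beta$ reads
\[
\frac{\log N_s(u)}{\log(1/s)}\leqslant\frac1\beta\iff\frac{\log f^\sharp(ru)}{\log r}\geqslant\beta .
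\]
The supremum of the $\beta$ for which these inequalities hold for all small $r$ is both $\la(u)$ and the inverse of the upper limit. The supremum of the $\beta$ for which they hold along some sequence $r\to0$ is both $\ua(u)$ and the inverse of the lower limit.
\end{proof}

\subsection{The main theorem}\label{secmain}

For $v\in T_x\Ho$, let $p_{x^+}(v)$ be the projection of $v$ to $T_{x^+}\bd$ along the line $(xx^+)$. Only its direction matters: it is the direction in which the plane containing $(xx^+)$ and $v$ cuts the tangent hyperplane. If $v=(\hat x;z)$ with $z\in W$, this plane is spanned by $a,b,z$ and cuts $\ker\ell$ along the span of $b$ and $pz$. Thus $p_{x^+}(v)$ has the direction of $pz$.

\begin{thm}[Crampon]\label{main}
Let $\Om\subset\RP^n$ be a strictly convex proper open set with $\Cone$ boundary, and let $x^+\in\bd$. Compute $\ua$ and $\la$ in any affine chart containing $x^+$, with any Euclidean metric. Then every nonzero vector $v$ tangent to a horosphere about $x^+$ satisfies
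\[
\overline\eta(x^+,v)=\frac2{\la(p_{x^+}(v))}-1,\qquad
\underline\eta(x^+,v)=\frac2{\ua(p_{x^+}(v))}-1 .
\]
\end{thm}

\begin{proof}
Write $v=(\hat x;z)$ with $z\in W$, by lemma \ref{horosphere}. Propositions \ref{parallel} and \ref{compare} give, for $t\geqslant0$,
\begin{equation}\label{key}
F(T^t_{x^+}v)=F(\gamma(t);z)=e^{-t}F(h_s(\hat x);z)\asymp e^{-t}N_s(pz).
\end{equation}
Take logarithms, divide by $t=\frac12\log(1/s)$, and apply lemma \ref{inverse}.
\end{proof}

\subsection{Forward regular points}\label{secregular}

Suppose $\bd$ is approximately regular at $x^+$. As the $N_s$ are norms, lemma \ref{inverse} shows that each set $\{0\}\cup\{u:\alpha(u)\geqslant\beta\}$ is a subspace; this holds for any $\Om$. Hence there are numbers $+\infty\geqslant\alpha_1>\dots>\alpha_q\geqslant1$ and a filtration
\begin{equation}\label{filtration}
\{0\}=G_0\varsubsetneq G_1\varsubsetneq\dots\varsubsetneq G_q=V
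\end{equation}
with $\alpha=\alpha_i$ on $G_i\smallsetminus G_{i-1}$. A choice of complements $V_i$ of $G_{i-1}$ in $G_i$ is a \emph{Lyapunov decomposition} of $V$. Put $\sigma=\sum_i\dim V_i/\alpha_i$.

\begin{defi}\label{lyapreg}
The boundary is \emph{Lyapunov regular} at $x^+$ if it is approximately regular there and
\[
\lim_{s\to0}\frac{\log\vol\{u\in U:f^\sharp(u)\leqslant s\}}{\log s}=\sigma .
\]
\end{defi}

\begin{thm}\label{regular}
A point $w\in H\Om$ with endpoint $x^+$ is forward regular if and only if $\bd$ is Lyapunov regular at $x^+$. In that case $\eta(v)=2/\alpha(p_{x^+}(v))-1$, and $p_{x^+}$ maps the Lyapunov decompositions of $T_x\Ho$ to those of $T_{x^+}\bd$.
\end{thm}

\begin{proof}
The second sentence follows from the first and theorem \ref{main}. Let $w=\Pi(a,b)$. By \eqref{frame}, the image of $cX+Z_{z,z'}$ under $d\pi\,d\ph^t$ is $(\gamma(t);c\gamma'(t)+e^{-t}z+e^tz')$. Since $\R^{n+1}=\R a\oplus\R b\oplus W$, it vanishes for all $t$ only if $c$, $z$ and $z'$ do. Counting dimensions, $(c,u,u')=(c,pz,pz')\in\R\times V\times V$ are linear coordinates on $T_wH\Om$.

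By proposition \ref{parallel}, the norm at $\ph^tw$ is given by
\[
\|cX+Z_{z,z'}\|^2=c^2+\tfrac12\big(F(\gamma(t);z+z')^2+F(\gamma(t);z'-z)^2\big),
\]
so it is comparable to $|c|+F(\gamma(t);z)+F(\gamma(t);z')$. With \eqref{frame} and \eqref{key}, we get, uniformly for $t\geqslant0$,
\begin{equation}\label{full}
\|d\ph^t(c,u,u')\|\asymp|c|+sN_s(u)+N_s(u').
\end{equation}

If $w$ is forward regular, then $\frac1t\log\|d\ph^tZ\|$ converges for every $Z\neq0$, because the fastest component of $Z$ dominates. Taking $Z=(0,0,u')$, lemma \ref{inverse} shows that $\bd$ is approximately regular at $x^+$. So we may assume approximate regularity in both implications.

Then, by \eqref{full}, the line $\R\times0\times0$ and the spaces $0\times V_i\times0$ and $0\times0\times V_i$ have exponents $0$, $-2+2/\alpha_i$ and $2/\alpha_i$. Grouping equal exponents gives a splitting $\bigoplus_jE_j$ satisfying the first condition of forward regularity, with
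\[
\sum_j\chi_j\dim E_j=-2(n-1)+4\sigma .
\]
Any other such splitting gives the same sum, since the multiplicities can be read from the dimensions of the spaces of vectors with exponent at most $\chi_j$.

Let $B_s$ be the unit ball of $N_s$ in $V$. By \eqref{det} and \eqref{full}, $|\det d_w\ph^t|\asymp s^{n-1}\vol(B_s)^{-2}$, that is,
\[
\frac1t\log|\det d_w\ph^t|=-2(n-1)+4\,\frac{\log\vol B_s}{\log s}+o(1).
\]
Thus $w$ is forward regular exactly when $\log\vol B_s/\log s\to\sigma$. Finally, $B_s\subset\lambda B_1\subset\kappa U$ for some constant $\kappa\geqslant1$, so $\kappa^{-1}B_s\subset B_s\cap U\subset B_s$. By \eqref{slice}, $\vol B_s\asymp\vol\{f^\sharp\leqslant s\}$.
\end{proof}

\section{Distances between rays in any Hilbert geometry}

Now $\Om$ may have flat pieces and corners. Fix $o\in\Om$ and, following lemma \ref{horosphere}, put
\[
\Ho=\{x\in\Om:\ \ell(\hat x)=\ell(\hat o)\}.
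\]
This set meets each line ending at $x^+$ exactly once. For $x\in\Ho$, let $u(x)=p(\hat x-\hat o)$. If $x\neq o$, then $x$ is not on the line $(ox^+)$, so $u(x)\neq0$. It gives the direction in which the plane through $o$, $x$ and $x^+$ cuts the supporting hyperplane, and every direction of $V$ occurs in this way. We write $x_t=\ph^t_{x^+}(x)$.

\begin{thm}\label{distance}
Let $\Om$ be any proper open convex set and $x\in\Ho\smallsetminus\{o\}$. Then $\dO(o_t,x_t)\asymp sN_s(u(x))$ for $t\geqslant0$. Consequently, the upper and lower limits of $\frac1t\log\dO(o_t,x_t)$ are
\[
-2+\frac2{\la(u(x))}\qquad\text{and}\qquad-2+\frac2{\ua(u(x))} .
\]
In particular, suppose $\bd$ is approximately regular at $x^+$, with filtration \eqref{filtration}. Then the sets $\Ho_i=\{x\in\Ho:u(x)\in G_i\}$ form a filtration $\{o\}=\Ho_0\varsubsetneq\dots\varsubsetneq\Ho_q=\Ho$, and
\[
\Ho_i\smallsetminus\Ho_{i-1}=\Big\{x\in\Ho\smallsetminus\{o\}:\ \lim_{t\to+\infty}\frac1t\log\dO(o_t,x_t)=-2+\frac2{\alpha_i}\Big\}.
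\]
\end{thm}

\begin{proof}
Let $z=\hat x-\hat o$. The segment from $o_t$ to $x_t$ lifts to $\tau\mapsto h_s(\hat o+\tau z)$, $0\leqslant\tau\leqslant1$, whose velocity is $sz$. Proposition \ref{compare}, with $K=[\hat o,\hat x]$ and $L=\R z$, gives
\[
\dO(o_t,x_t)=s\int_0^1F(h_s(\hat o+\tau z);z)\,d\tau\asymp sN_s(u(x)).
\]
The rest is lemma \ref{inverse}.
\end{proof}

In \cite{Cra14}, the horosphere of a general convex set is defined by taking, on each line ending at $x^+$, a point $x$ which minimizes $\lim\dO(o_t,x_t)$. It remains to check that $\Ho$ is of this form.

\begin{lemma}
For $x\in\Ho$, the distance $\dO(o_t,x_t)$ tends to the infimum $\delta$ of the distances between a point of $(ox^+)$ and a point of $(xx^+)$.
\end{lemma}

\begin{proof}
Write $\hat o=b+a$ and $\hat x=b+a'$. Take any two points on the two lines, with lifts $y=a+\tau b$ and $y'=a'+\tau'b$. Suppose $y'\leqslant\lambda y$ and $y\leqslant\mu y'$. Applying $\ell$ gives $\lambda,\mu\geqslant1$, and after an arbitrarily small increase, $\lambda,\mu>1$. For small $s$, as in \eqref{difference},
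\[
\lambda h_s(\hat o)-h_s(\hat x)=(\lambda-1)b+s(\lambda a-a')\geqslant\big(\lambda-1+s(\tau'-\lambda\tau)\big)b\geqslant0 .
\]
Likewise $\mu h_s(\hat x)\geqslant h_s(\hat o)$. By lemma \ref{order}, $\limsup\dO(o_t,x_t)\leqslant\dO([y],[y'])$. Hence $\limsup\dO(o_t,x_t)\leqslant\delta$, while $\dO(o_t,x_t)\geqslant\delta$ for all $t$.
\end{proof}

If $\delta=0$, then $x$ is the only minimizer on its line. If $\delta>0$ there may be others, but all of them have exponent $0$. So the exponents in theorem \ref{distance} are the same for every choice of minimizers.

\section{Examples}

\subsection{The form of the volume condition}\label{amend}

Definition 4.12 of \cite{Cra14} is printed with $\int_{f\leqslant s}|u|\,du$ in place of our $\vol\{f^\sharp\leqslant s\}$. The weight $|u|$ must be removed. Indeed, for the disc every orbit is regular and $\sigma=1/2$, whereas this integral is comparable to $s$.

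The symmetrization is needed as well. Let $\Om$ be the open epigraph of the function $f$ equal to $u^2$ for $u\geqslant0$ and to $u^4$ for $u\leqslant0$, and let $x^+$ be the origin. Then $\alpha=2$ and $\vol\{f^\sharp\leqslant s\}=2s^{1/2}$, so orbits ending at $x^+$ are forward regular. But $\vol\{f\leqslant s\}\asymp s^{1/4}$.

\begin{rmk}
The unsymmetrized condition $\vol\{f\leqslant s\}=s^{\sigma+o(1)}$ is still sufficient, because it implies ours. On one side, $\{f^\sharp\leqslant s\}\subset\{f\leqslant s\}$. On the other, $B_s$ contains the points $\pm u_j/N_s(u_j)$ for a basis $(u_j)$ adapted to $\bigoplus_iV_i$, so $\vol B_s\geqslant s^{\sigma+o(1)}$ by lemma \ref{inverse}.
\end{rmk}

\subsection{The volume condition cannot be dropped}

For abstract linear cocycles, it is well known that exact exponents do not imply regularity. Convexity does not prevent this: we stretch a paraboloid at sparse scales, in directions which converge very slowly.

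\begin{prop}
There are a strictly convex proper open set $\Om\subset\RP^3$ with $\Cone$ boundary and a point $x^+\in\bd$ at which $\alpha(u)=2$ for all $u$, but $\bd$ is not Lyapunov regular.
\end{prop}

\begin{proof}
For $k\geqslant1$, let $\delta_k=2^{-2^k}$ and $\theta_k=(\cos\frac1k,\sin\frac1k)$. Let $\psi$ be an even convex $\Cone$ function on $\R$ which vanishes on $[-1,1]$ and satisfies $|r|-2\leqslant\psi(r)\leqslant|r|$. On $\R^2$, set
\[
g(\xi)=|\xi|^2+\sum_{k\geqslant1}\delta_k^3\,\psi\big(\langle\xi,\theta_k\rangle/\delta_k^2\big),\qquad
f(u)=\sup_\xi\big(\langle\xi,u\rangle-g(\xi)\big).
\]
The $k$-th term of the series is nonnegative and $\delta_k$-Lipschitz, and it vanishes when $|\langle\xi,\theta_k\rangle|\leqslant\delta_{k+1}$. So $g$ is even, $\Cone$, strictly convex and superlinear. These properties pass to the Legendre transform $f$ \cite[theorem 26.6]{Roc70}. Let $\Om$ be the open epigraph of $f$, and $x^+$ the origin. The closure of $\Om$ has a single point at infinity, where the plane at infinity is the only supporting plane. Hence $\Om$ is proper and strictly convex, with $\Cone$ boundary. Since $0\leqslant f(u)\leqslant|u|^2/4$, we have $\la\geqslant2$.

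Fix a unit vector $u$ and $\epsilon>0$. For small $r$, put $\rho=r^{1+\epsilon}$ and define $k$ by $\delta_{k+1}<\rho\leqslant\delta_k$. Take $\xi\perp\theta_k$ with $|\xi|=\rho$ and $\langle\xi,u\rangle\geqslant0$. In $g(\xi)$, the terms of index at most $k$ vanish, and the others add up to at most $2\delta_{k+1}\rho\leqslant2\rho^2$. Moreover $\langle\xi,u\rangle\geqslant\rho/(2k)$ for large $k$, and $k=O(\log\log(1/r))$. Therefore, for small $r$,
\[
f(ru)\geqslant\frac{r\rho}{2k}-3\rho^2\geqslant r^{2+2\epsilon}.
\]
So $\alpha(u)=2$ for all $u$, and $\sigma=1$.

On the other hand, $g(\xi)\geqslant\delta_k|\langle\xi,\theta_k\rangle|-2\delta_k^3$ gives $f(\delta_k\theta_k)\leqslant s_k:=2\delta_k^3$. The convex set $\{f^\sharp\leqslant s_k\}$ thus contains $\delta_k\theta_k$ and the disc of radius $2\sqrt{s_k}$ about $0$. Its area is at least $2\delta_k\sqrt{s_k}\asymp s_k^{5/6}$, so the limit in definition \ref{lyapreg} cannot be $1$.
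\end{proof}

\end{document}
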